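# Tame persistence modules have no uniform syzygy bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller proved that every tame multiparameter persistence module has a finite resolution by upset modules. He raised the problem of bounding the length in terms of the number $n$ of parameters, as in Hilbert's syzygy theorem, and Geist and Miller suggested the bound $n+1$. We show that no bound exists when $n\ge4$, over any field. We also prove that length $3$ suffices when $n=2$, that length $n$ suffices for piecewise linear modules, and that the optimal bound for finitely presented modules is $n-1$ when $n\geq 2$.

## 1. Introduction

Fix a field $k$. A *module* over a poset $Q$ is a functor from $Q$ to $k$-vector spaces. It is *tame* if it is isomorphic to a pullback $\pi^*N$, where $\pi:Q\to P$ is a monotone map to a finite poset and $N$ is a finite-dimensional $P$-module.

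For an upset or downset $U\subseteq Q$, let $k[U]$ be the module that is $k$ on $U$ and $0$ elsewhere, with identity maps inside $U$. A *finite upset resolution* of length $l$ is an exact sequence
$$0\to F_l\to\dots\to F_0\to M\to0$$
in which each $F_i$ is a finite direct sum of upset modules. Write $\operatorname{udim}M$ for the least such $l$. Define $\operatorname{ddim}M$ dually, using coresolutions by downset modules.

A *polyhedral group of rank $n$* is one of the following:

- $\mathbb R^n$, ordered by a pointed $n$-dimensional polyhedral cone $Q_+$;
- $\mathbb Z^n$, ordered by a finitely generated submonoid $Q_+$ that generates the group and has no nonzero units.

Unless stated otherwise, $\mathbb R^n$ and $\mathbb Z^n$ carry the coordinatewise order.

### Previous results

Miller's syzygy theorem [M1, Theorem 6.12] shows that tame modules have finite upset and downset resolutions. The lengths it provides depend on the module. Miller formulated conjectures on these lengths, modelled on Hilbert's theorem, in [M2, §13].

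Geist and Miller [GM] proved that the real-exponent polynomial ring has flat dimension $n$ and global dimension $n+1$. Their resolutions have infinitely many summands. Of finite upset resolutions they write that "even in the tame setting no universal bound is known", citing [M2, Remark 13.15], and that their calculations "suggest but do not immediately imply a universal bound of $n+1$". For finitely presented modules, Hilbert's theorem gives the bound $n$.

More is known about *relative* resolutions, which must remain exact under every functor $\operatorname{Hom}(k[U],-)$. Their lengths are unbounded already on two-dimensional grids [BOOS, §7]. See also [G], and [A] for the interval analogue. These results give no lower bound in Miller's problem. Indeed, Theorem D shows that length $1$ always suffices on those grids.

### New results

Our main theorem answers the boundedness question negatively.

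**Theorem A.** *Let $Q$ be a polyhedral group of rank at least $4$, for example $\mathbb R^4$ or $\mathbb Z^4$. For every $d$ there is a tame $Q$-module $M$, with injective structure maps, such that $\operatorname{udim}M\ge d$. Dually, $\operatorname{ddim}$ is unbounded on tame $Q$-modules.*

We complement it with three positive results.

**Theorem B.** *Every tame module over $\mathbb R^2$ or $\mathbb Z^2$ has $\operatorname{udim}$ and $\operatorname{ddim}$ at most $3$.*

**Theorem C.** *Let $Q$ be a real polyhedral group of rank $n$. Let $M=\pi^*N$ be tame, with every fibre of $\pi$ a finite union of convex sets. This includes all piecewise linear modules. Then $\operatorname{udim}M$ and $\operatorname{ddim}M$ are at most $n$, and the upsets and downsets can be chosen convex and piecewise linear.*

**Theorem D.** *For $n\ge2$, the maximum of $\operatorname{udim}$ over finitely presented $\mathbb R^n$-modules, or $\mathbb Z^n$-modules, is exactly $n-1$. The same holds for $\operatorname{ddim}$.*

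The existence of a uniform bound for tame $\mathbb R^n$- and $\mathbb Z^n$-modules is therefore decided for every $n\ne3$, the case $n=1$ being elementary. We do not settle $n=3$, the semialgebraic case for $n\ge3$, or the optimal constants in Theorems B and C. Section 8 shows that the constant in Theorem C cannot be less than $n-1$.

### Method

We start from the projectivization idea of Kleiner and Reitenbach [KR]. The simple objects among subspace representations of a poset are the upset modules, and the functors $\operatorname{Hom}(k[U],-)$, taken together, turn their direct sums into projectives. In §3 we use this to obtain lower bounds over finite posets.

The main new step is a Ramsey theorem, Theorem 6, which transfers those bounds to $\mathbb Z^4$. Theorems B and C use the other tool of [KR], restriction to a subposet of small width together with its adjoint.

## 2. Preliminaries

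We use the following standard facts.

- Pullback along a monotone map is exact and preserves upset and downset modules. It therefore does not increase $\operatorname{udim}$ or $\operatorname{ddim}$.
- Vector space duality exchanges $\operatorname{udim}$ over $Q$ with $\operatorname{ddim}$ over $Q^{\rm op}$. For a group, $Q^{\rm op}\cong Q$. So it suffices to prove Theorems A–C for upsets.
- Over a finite poset $P$, the indecomposable projectives are the modules $k[{\uparrow}p]$. Thus $\operatorname{udim}N\le\operatorname{gldim}P$, the global dimension of the incidence algebra, which is finite.
- For a subposet $P\subseteq Q$, restriction has a left adjoint $\operatorname{ind}_P^Q$, and $\operatorname{res}\operatorname{ind}N\cong N$. If $P$ is finite and $N$ is finite-dimensional, then $\operatorname{ind}_P^QN$ is finitely presented.

Miller requires each component $k[U]\to k[U']$ of a differential to be given by a single scalar. Over a polyhedral group this is automatic, because any two elements have an upper bound. Over finite posets we allow all morphisms.

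**Lemma 1.** *Let $Q$ be a polyhedral group of rank $n$. Every finite subposet of $\mathbb R^n$ embeds in $Q$. If $n\ge2$, so does every countable disjoint union of such posets.*

*Proof.* Replacing coordinates by their ranks, assume the finite poset lies in $\mathbb Z^n$. Choose a full flag of faces $0=C_0\subset\dots\subset C_n$ of the real cone generated by $Q_+$. Choose $v_j\in Q_+\cap(C_j\setminus C_{j-1})$. Choose linear forms $\ell_i$ that are nonnegative on $C_n$ and vanish there exactly on $C_{i-1}$.

For a large integer $b$, put $\varphi(x)=\sum_jb^{n-j}x_jv_j$. This map is monotone. If $y_i<x_i$, then
$$\ell_i(\varphi(y)-\varphi(x))=b^{n-i}\big((y_i-x_i)\ell_i(v_i)+O(1/b)\big)<0 .$$
So $\varphi$ is an order embedding on the given finite set.

For large $b$, the vector $w=v_2-bv_1$ satisfies $\ell_1(w)<0<\ell_2(w)$. Translating a sequence of finite sets by rapidly growing multiples of $w$ makes them pairwise incomparable. ∎

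## 3. Lower bounds over finite posets

We combine projectivization with Oppermann's method of testing against a family of modules [O].

Put $R=k[t_1^{\pm1},\dots,t_d^{\pm1}]$ and $R'=k[s_1^{\pm1},\dots,s_d^{\pm1}]$, with $d\ge1$. A *$d$-parameter family* on a finite poset $P$ is a functor $\mathcal M$ from $P$ to finitely generated free $R$-modules.

A *detector* for $\mathcal M$ is a bounded complex $\Psi$, in nonnegative degrees, of functors from $P$-modules to $R'$-modules, with two properties:

- Each term is a finite sum of functors $N\mapsto R'\otimes_kN(p)$, and the differentials are $R'$-linear combinations of structure maps.
- $\Psi(\mathcal M)$ is a resolution of $(R'\otimes_kR)/(s_1-t_1,\dots,s_d-t_d)$.

**Proposition 2.** *If a $d$-parameter family $\mathcal M$ has a detector, then $\operatorname{udim}(\mathcal M/\mathfrak m\mathcal M)\ge d$ for some maximal ideal $\mathfrak m\subset R$.*

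The module $\mathcal M/\mathfrak m\mathcal M$ is finite-dimensional over $k$ by the Nullstellensatz.

*Proof.* The augmented complex $\Psi(\mathcal M)\to R\to0$ is a bounded exact complex of free $R$-modules. Tensoring with an $R$-module $L$ gives a natural quasi-isomorphism $\Psi(\mathcal M\otimes_RL)\to L$, where $s_i$ acts on $L$ as $t_i$. The terms of $\Psi$ are exact functors, so $\Psi$ passes to bounded derived categories. Hence the exact functor $\mathcal M\otimes_R-$ is faithful on bounded derived categories.

For an upset $U$, the space $\operatorname{Hom}(k[U],N)$ is the kernel of the difference map
$$\bigoplus_{x\in U}N(x)\longrightarrow\bigoplus_{x<y\text{ in }U}N(y).$$
For $N=\mathcal M$ this map is a matrix $\delta_U$ over $R$. There are finitely many upsets, so all cokernels of the $\delta_U$ become free after inverting one nonzero $f\in R$. Choose a maximal ideal $\mathfrak m$ not containing $f$.

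Over $R_{\mathfrak m}$, the kernel and image of each $\delta_U$ are direct summands. Therefore each functor
$$L\longmapsto\operatorname{Hom}(k[U],\mathcal M\otimes_RL)\tag{1}$$
is exact on $R_{\mathfrak m}$-modules.

Let $K_\bullet$ be the Koszul resolution of $\kappa=R/\mathfrak m$ over the $d$-dimensional regular local ring $R_{\mathfrak m}$. The projection $K_\bullet\to K_d[d]$ is nonzero in the derived category of $R$, since it localizes to a generator of $\operatorname{Ext}^d_{R_{\mathfrak m}}(\kappa,R_{\mathfrak m})\cong\kappa$.

Put $E_\bullet=\mathcal M\otimes_RK_\bullet$. This is a resolution of $M=\mathcal M/\mathfrak m\mathcal M$. By faithfulness, $E_\bullet\to E_d[d]$ is nonzero in the derived category of $P$-modules.

Let $F_\bullet\to M$ be any finite upset resolution. By (1), the complex $E_\bullet\to M\to0$ stays exact under each $\operatorname{Hom}(F_i,-)$. So $\mathrm{id}_M$ lifts to a chain map $F_\bullet\to E_\bullet$, which is a quasi-isomorphism. Its composite with $E_\bullet\to E_d[d]$ is then nonzero. Hence $F_d\ne0$. ∎

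We need two one-parameter families.

**Combs.** A comb is a fence $y_0>x_1<y_1>\dots>x_m<y_m$, with $m\ge0$, together with four further minimal elements $a_1,\dots,a_4$, each below exactly one $y_j$. Put
$$v_1(t)=(1,0),\quad v_2(t)=(0,1),\quad v_3(t)=(1,1),\quad v_4(t)=(1,t).$$
Let $\mathcal V$ be $R^2$ on the fence and $Rv_i(t)$ at $a_i$, with inclusions as structure maps.

**Crowns.** A crown has elements $x_j,y_j$ for $j\in\mathbb Z/m$, with $m\ge2$, and relations $y_j>x_j<y_{j+1}$. Let $\mathcal L$ be $R$ everywhere. All its maps are identities, except that $x_{m-1}<y_0$ acts by $t$.

**Lemma 3.** *The families $\mathcal V$ and $\mathcal L$ have detectors. So does every external tensor product of such families, on the product of their posets.*

*Proof.* Write $u|_y$ for the image of $u$ under the structure map to $y$. For a comb, take
$$\Psi(N):\quad\bigoplus_iR'\otimes N(a_i)\ \oplus\ \bigoplus_jR'^{\,2}\otimes N(x_j)\longrightarrow\bigoplus_jR'^{\,2}\otimes N(y_j).$$
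On the summand for $x_j$, send $w\otimes u$ to $w\otimes u|_{y_j}-w\otimes u|_{y_{j-1}}$. On the summand for $a_i<y_j$, send $1\otimes u$ to $v_i(s)\otimes u|_{y_j}$.

In $\Psi(\mathcal V)$, cancel the identity blocks along the fence. What remains is the $4\times4$ matrix with columns $v_i(s)\otimes v_i(t)$, namely
$$(1,0,0,0),\quad(0,0,0,1),\quad(1,1,1,1),\quad(1,t,s,st).$$
It is equivalent to $\operatorname{diag}(1,1,1,s-t)$, as required.

For a crown, take $\bigoplus_jR'\otimes N(x_j)\to\bigoplus_jR'\otimes N(y_j)$. Send $u\in N(x_j)$ to $u|_{y_j}-u|_{y_{j+1}}$, with the first term multiplied by $s$ when $j=m-1$. On $\mathcal L$ this matrix is equivalent to $\operatorname{diag}(1,\dots,1,s-t)$.

By the Künneth formula over $k$, a tensor product of detectors is a detector. ∎

**Corollary 4.** *For every $d\ge1$ there are a finite lattice $P$ and a finite-dimensional $P$-module $N$ with injective structure maps and $\operatorname{udim}N\ge d$.*

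*Proof.* Take the comb with $m=0$ and adjoin a least element, where $\mathcal V$ is $0$. The result is a lattice, and the same detector works. Apply Proposition 2 to the $d$-th external tensor power. Its structure maps are split injections over $R$, so they remain injective modulo $\mathfrak m$. ∎

## 4. A Ramsey theorem, and the proof of Theorem A

Fix a finite lattice $P$. A *configuration* is a nonempty finite set of points with two linear orders, called horizontal and vertical, and with a label in $P$ on each point. A *box* is a nonempty intersection of a horizontal interval with a vertical interval.

A box is itself a configuration, and a box of a box is a box. Let $\operatorname{Box}(B)$ be the poset of boxes of $B$ under inclusion. Number the points in each order, obtaining coordinates $\xi$ and $\eta$. Then
$$X\longmapsto\big(-\min_X\xi,\ \max_X\xi,\ -\min_X\eta,\ \max_X\eta\big)\tag{2}$$
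embeds $\operatorname{Box}(B)$ in $\mathbb Z^4$.

The proof of the next lemma adapts the random-digit method that Chen, Pach, Szegedy and Tardos used for colourings of points with respect to rectangles [CPST].

**Lemma 5.** *For every configuration $A$ and every $c\ge1$ there is a configuration $B$ with the following property. For every $c$-colouring of the points of $B$, some box of $B$ is isomorphic to $A$, and within that box points with equal labels have equal colours.*

*Proof.* List the $m$ points of $A$ horizontally. Let $\lambda_i$ be the label of the $i$-th point and $\sigma(i)\in\{1,\dots,m\}$ its vertical rank.

Let $W$ be the concatenation of $mc^{|P|}$ copies of a word listing $P$, and let $L$ be its length. In any $c$-colouring of the positions of $W$, some $m$ copies are coloured identically. Taking $\lambda_i$ from the $i$-th of them gives a subsequence $\lambda_1\cdots\lambda_m$ in which equal letters have equal colours. Call such a subsequence *suitable*.

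Put $\alpha=|P|^{-L}$ and $\theta=(m+1)^{-L}$. Choose an integer $h$ with
$$\frac{\theta\alpha h}{4L}>\ln c+\ln\frac4\alpha,$$
and put $\nu=2L(m+1)^h$.

Take points $1,\dots,\nu$ in this horizontal order. Independently give each point a uniform random label and a uniform random string of $h$ digits from $\{0,\dots,m\}$. Order the points vertically by the lexicographic order of their strings, breaking ties horizontally.

For $0\le j<h$, a *strip of level $j$* is a class of points with the same first $j$ digits. Cut each strip, from left to right, into *blocks* of $L$ consecutive points, discarding fewer than $L$ points. Each level has between $\nu/(2L)$ and $\nu/L$ blocks.

Call a block *good* if its labels spell $W$. Let $G$ count the good blocks on all levels. The labels are independent of the digits, so $\mathbb EG\ge\alpha h\nu/(2L)$. Also $G\le h\nu/L$. With $g=\alpha h\nu/(4L)$, it follows that
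$$\Pr(G\ge g)\ge\alpha/4.\tag{3}$$

Now fix a colouring of $\{1,\dots,\nu\}$. In each good block, take the lexicographically first suitable subsequence $x_1,\dots,x_m$. A good block of level $j$ *succeeds* if the $(j+1)$-st digit of each $x_i$ is $\sigma(i)$, and that of every other point of the block is $0$.

In that case $\{x_1,\dots,x_m\}$ is a box of the required kind. Indeed, it is the intersection of the horizontal interval spanned by the block with the vertical interval formed by the points of its strip whose next digit is nonzero.

Expose all labels first. Then expose the digits level by level, and block by block within a level. The good blocks of level $j$, and their chosen subsequences, are known before any $(j+1)$-st digit is exposed. So each good block succeeds with conditional probability $\theta$, and
$$\Pr(G\ge g\text{ and no block succeeds})\le e^{-\theta g}.$$
Summing over all colourings gives at most $c^\nu e^{-\theta g}<(\alpha/4)^\nu\le\alpha/4$. By (3), some outcome has a successful block for every colouring. ∎

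**Theorem 6.** *Let $Q$ be a polyhedral group of rank at least $4$, and let $P$ be a finite lattice. There is a monotone map $\pi:Q\to P$ with the following property. For every factorization*
$$Q\xrightarrow{\ \chi\ }Y\xrightarrow{\ \rho\ }P$$
*of $\pi$ by monotone maps through a finite poset, there is a monotone $\gamma:P\to Y$ with $\rho\gamma=\mathrm{id}_P$.*

*Proof.* For a box $X$, let $\lambda(X)\in P$ be the join of its labels.

For a configuration $B$, define $B^\downarrow$ by replacing each point of label $q$ with a cluster containing one point of each label $p\le q$. Each cluster is an interval in both orders, and distinct clusters are ordered as the original points were. Then $X\mapsto X^\downarrow$ is a monotone map $\operatorname{Box}(B)\to\operatorname{Box}(B^\downarrow)$ that preserves $\lambda$.

*Construction of $\pi$.* Fix $c\ge1$ and put $h=c|P|$. Let $A_h$ be any configuration in which every label occurs. For $j=h,h-1,\dots,0$, let $B_j$ be given by Lemma 5 for $A_j$ and $c$, and put $A_{j-1}=B_j^\downarrow$ when $j>0$. Every label occurs in every $A_j$. Put $Z_c=\operatorname{Box}(B_0)$.

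By (2) and Lemma 1, we may regard $Z=\bigsqcup_cZ_c$ as a subposet of $Q$. Define
$$\pi(x)=\bigvee\{\lambda(z):z\in Z,\ z\le x\}.$$
This map is monotone and agrees with $\lambda$ on $Z$.

*Construction of $\gamma$.* Given a factorization, take $c=|Y|$ and let $\chi_0$ be the restriction of $\chi$ to $Z_c$.

Suppose we have a monotone map $\chi_j:\operatorname{Box}(B_j)\to Y$ with $\rho\chi_j=\lambda$. Colour each point $x\in B_j$ by $\chi_j(\{x\})$. Lemma 5 selects a box isomorphic to $A_j$ in which all points of label $p$ have one colour. Call that colour $\gamma_j(p)$. This defines a function $\gamma_j:P\to Y$ with $\rho\gamma_j=\mathrm{id}$.

If $j<h$, identify the selected box with $A_j=B_{j+1}^\downarrow$ and put $\chi_{j+1}(X)=\chi_j(X^\downarrow)$. Then $\chi_{j+1}$ is monotone and $\rho\chi_{j+1}=\lambda$, so the process continues.

Let $p\le q$ and $j<h$. Take a point $x$ of label $q$ in the box selected in $B_{j+1}$. Its cluster contains a point $x'$ of label $p$, so
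$$\gamma_j(p)=\chi_j(\{x'\})\le\chi_j(\{x\}^\downarrow)=\gamma_{j+1}(q).\tag{4}$$

In particular, $\gamma_0(p)\le\dots\le\gamma_h(p)$ for each $p$. Each of these sequences has at most $c-1$ strict steps, and $(c-1)|P|<h$. Hence $\gamma_j=\gamma_{j+1}$ for some $j$. By (4), this $\gamma_j$ is monotone. ∎

**Proof of Theorem A.** Take $P$ and $N$ from Corollary 4. Regard every $N(p)$ as a subspace of $V=N(\max P)$. Take $\pi$ from Theorem 6 and put $M=\pi^*N$.

Consider a finite upset resolution of $M$ of length $l$, with nonzero summands $k[U_1],\dots,k[U_r]$. Any two points of $U_i$ have an upper bound in $U_i$. So a morphism $k[U_i]\to M$ is given by one vector of $V$, and a morphism $k[U_i]\to k[U_j]$ by one scalar.

These vectors and scalars define a fixed sequence of linear maps
$$k^{r_l}\to\dots\to k^{r_0}\to V,$$
with one basis vector for each summand. The resolution evaluated at $x\in Q$ is the restriction of this sequence to the basis vectors with $x\in U_i$ and to $N(\pi(x))\subseteq V$. It therefore depends only on
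$$\chi(x)=\big(\pi(x),\{i:x\in U_i\}\big)\in P\times2^{\{1,\dots,r\}}.$$

Give $Y=\chi(Q)$ the product order, and let $\rho:Y\to P$ be the projection. The restricted sequences, with inclusions as structure maps, form an upset resolution of $\rho^*N$ of length $l$. Pulling back along the map $\gamma$ of Theorem 6 gives an upset resolution of $N$ of length at most $l$. Hence $l\ge d$. ∎

## 5. Induction from chains

Theorems B and C both use the following criterion.

**Lemma 7.** *Let $Y$ be a finite poset. Let $K$ be a finite CW complex of dimension at most $m$, with subcomplexes $K_z$ for $z\in Y$. Suppose that:*

1. *for each cell $e$, the set $C_e=\{z:e\subseteq K_z\}$ is a chain;*
2. *for all $x\le y$, the complex $K_{x,y}=\bigcup_{x\le z\le y}K_z$ has the $k$-homology of a point.*

*Then $\operatorname{gldim}Y\le m+1$.*

*Proof.* For a chain $C\subseteq Y$, put $T_C=\operatorname{ind}_C^Y\operatorname{res}_C^Y$. Explicitly,
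$$(T_CN)(y)=N(\max\{z\in C:z\le y\}),$$
or $0$ if that set is empty. Induction from a chain is exact and preserves projectives, and a chain has global dimension at most $1$. So $T_C$ is exact, and $T_CN$ has projective dimension at most $1$.

The structure maps give compatible transformations $T_C\to T_{C'}\to\mathrm{Id}$ for $C\subseteq C'$. If $e'$ occurs in the cellular boundary of $e$, then $C_e\subseteq C_{e'}$. The incidence numbers thus define a complex of exact functors
$$0\to\bigoplus_{\dim e=m}T_{C_e}\to\dots\to\bigoplus_{\dim e=0}T_{C_e}\to\mathrm{Id}\to0 .$$

Apply it to $k[{\uparrow}x]$ and evaluate at $y$. The result is the augmented cellular complex of $K_{x,y}$ if $x\le y$, and zero otherwise. So the complex is exact on projectives. By induction on projective dimension, it is exact on all modules. The bound follows. ∎

## 6. Two parameters: proof of Theorem B

Fix a finite poset $P$ and put $r=|P|$. We show that every monotone map from $\mathbb R^2$ or $\mathbb Z^2$ to $P$ factors through a finite poset of global dimension at most $3$.

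A *labelled graph* $\Gamma$ is a finite graph with a chain of $P$ attached to each vertex. Its *core* is the intersection of all labels. For $p\in P$, let $\Gamma^p$ be the subgraph induced on the vertices whose labels contain $p$.

Let $Y(\Gamma)$ be the set of pairs $z=(p,\Gamma_z)$, where $\Gamma_z$ is a component of $\Gamma^p$. Its order is generated by the relations $(p,\Gamma_z)<(p',\Gamma_{z'})$ for which $p<p'$ and $\Gamma_z\cap\Gamma_{z'}\ne\emptyset$. The projection $Y(\Gamma)\to P$ is monotone.

*Admissible graphs* are connected labelled graphs with two distinct terminals, initial and final, defined recursively. A single edge is admissible. Next, take a connected labelled graph $\Sigma$ with two distinct terminals, called the *skeleton*. Replace each of its edges by an admissible graph, called a *child*, whose terminals have the same labels as the ends of that edge. The result is admissible in either of two cases:

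- (a) $\Sigma$ is a path between its terminals. We call this series composition.
- (b) $\Sigma$ has girth greater than $6r+3$, and all children have the same core.

Admissible graphs have the following property.

$(*)$ *If the terminals of $\Gamma$ are joined in $\Gamma^p$, then $p$ lies in the core of $\Gamma$.*

This follows by induction. A path between the terminals crosses every child in case (a), and at least one child in case (b).

**Lemma 8.** *If $\Gamma$ is admissible, then $\operatorname{gldim}Y(\Gamma)\le3$.*

*Proof.* Fix a recursive construction of $\Gamma$. Call $\Gamma$, its children, their children, and so on, *pieces*. A piece meets the rest of $\Gamma$ only at its terminals. For a piece $\Delta$ with skeleton $\Sigma$, recording the net flow of a cycle through each child gives an exact sequence
$$0\to\bigoplus_{\text{children }\Delta'}H_1(\Delta')\to H_1(\Delta)\to H_1(\Sigma)\to0 .$$

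Lift a basis of fundamental cycles of $\Sigma$ to closed walks in $\Delta$, and attach a $2$-cell along each. Doing this for all pieces gives a complex $K$. By induction, the boundaries of the cells attached for $\Delta$ and its descendants form a basis of $H_1(\Delta)$.

Let $K_z$ consist of $\Gamma_z$ and the $2$-cells attached for pieces contained in $\Gamma_z$. The elements $z$ for which $\Gamma_z$ contains a given vertex form a chain. So condition 1 of Lemma 7 holds.

Fix $x\le y$, a vertex $o\in\Gamma_x$, and put $\Theta=\bigcup_{x\le z\le y}\Gamma_z$. Chains in $Y(\Gamma)$ have at most $r$ elements. So every vertex of $\Theta$ is joined to $o$ by a concatenation of at most $r$ walks, each inside some $\Gamma_z$ with $x\le z\le y$. In particular, $K_{x,y}$ is connected. Its second homology vanishes because the boundaries of the $2$-cells are independent.

It remains to prove that $H_1(K_{x,y})=0$. We show, by induction on the piece $\Delta$, that every $1$-cycle $\zeta$ supported in $\Theta\cap\Delta$ bounds in $K_{x,y}$.

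This is clear if $\Delta$ is an edge, or if $\Delta\subseteq\Gamma_z$ for some $z\in[x,y]$. Assume neither holds. It suffices to show that $\zeta$ maps to zero in $H_1(\Sigma)$, since then its restrictions to the children are cycles. In case (a) this is automatic, so assume case (b).

Choose at most three *centres* in $\Sigma$: the two terminals of $\Delta$ and, if $o\in\Delta$, a terminal of a child containing $o$. Let $v$ be a skeleton vertex lying in $\Theta$. Follow the above concatenation of walks from $v$ until it first reaches $o$ or a terminal of $\Delta$. Up to that moment it stays in $\Delta$.

Each constituent walk lies in some $\Gamma_z$ with $z=(p,\Gamma_z)\in[x,y]$. Here $p$ is not in the core of $\Delta$, since otherwise $\Delta\subseteq\Gamma_z$. By $(*)$, that walk crosses no child, so it visits at most one skeleton vertex. Successive skeleton vertices visited are equal or adjacent in $\Sigma$, and the last one is equal or adjacent to a centre. Hence $v$ is within distance $r$ of a centre.

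The subgraph of $\Sigma$ induced on the vertices within distance $r$ of a centre has a spanning forest of at most three trees, each of depth at most $r$. If this subgraph had a cycle, contracting the trees would show that it has one of length at most $3(2r+1)$. The girth excludes this. The image of $\zeta$ is supported in this subgraph, so it is zero.

Lemma 7 now applies with $m=2$. ∎

A *word* is a sequence of at least two chains of $P$, called its letters. Its core is their intersection. An admissible graph *carries* a word if it has the same core and some walk from its initial to its final terminal spells the word.

**Lemma 9.** *There is a finite set of admissible graphs such that every word is carried by one of them.*

*Proof.* We treat the words with a given core $I$, by downward induction on $|I|$.

Cut such a word into subwords that share their end letters, each time taking the shortest initial subword with core $I$. Call these subwords *phases*. There is at least one phase. The remainder is a single letter or has a strictly larger core. The same is true of each phase with its last letter deleted. By induction and series composition with an edge, all possible phases are carried by members of one finite set $\mathcal G$ of admissible graphs with core $I$.

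Free groups are residually finite. So there is a finite group with generators $g_\Delta$, indexed by $\Delta\in\mathcal G$, whose Cayley graph has girth greater than $6r+3$.

Suppose the phases are carried by $\Delta_1,\dots,\Delta_s$, and the $i$-th phase runs from the letter $S_{i-1}$ to the letter $S_i$. Let $\Sigma$ have the vertices
$$w_i=(g_{\Delta_1}\cdots g_{\Delta_i},\,S_i),\qquad0\le i\le s,$$
some of which may coincide. Label $w_i$ by $S_i$. Put an edge marked $\Delta_i$ from $w_{i-1}$ to $w_i$, identifying edges that have the same initial vertex and mark.

A mark determines the labels at both ends of its edge. So the projection of $\Sigma$ to the Cayley graph is injective on edges, and $\Sigma$ has girth greater than $6r+3$.

If $w_s\ne w_0$, replace each edge by its mark. This gives an admissible graph carrying the concatenation of the phases. If $w_s=w_0$, then $s\ge2$ and $w_{s-1}\ne w_0$. In that case use the first $s-1$ phases and append $\Delta_s$ in series. Finally, if the remainder is a word, append the graph that carries it by induction. Only finitely many graphs arise in this way. ∎

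**Proof of Theorem B.** Let $Q$ be $\mathbb R^2$ or $\mathbb Z^2$, and let $\pi:Q\to P$ be monotone. Consider a finite product grid in $Q$ with at least two points on each side.

Sweep the grid by maximal chains, passing from one boundary path to the other by crossing one square at a time, always in the same direction. Each grid point lies on a consecutive run of these chains. Each cover relation lies on one of them.

The images of the chains under $\pi$ form a word. It is spelled by a walk $w_0,w_1,\dots$ in one of the graphs $\Gamma$ of Lemma 9. For $x$ on the $i$-th chain, put
$$\chi(x)=\big(\pi(x),\text{ the component of }\Gamma^{\pi(x)}\text{ containing }w_i\big).$$
The two properties of the sweep show that $\chi$ is well defined and monotone. Thus $\pi$ lifts to $Y(\Gamma)$ on this grid.

Some single $\Gamma$ admits a lift on every finite grid. Otherwise, each of the finitely many graphs would fail on some grid, and all would fail on a grid containing those. By compactness of $Y(\Gamma)^Q$, there is a monotone lift $Q\to Y(\Gamma)$ of $\pi$.

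Every module $\pi^*N$ is therefore pulled back from $Y(\Gamma)$. Lemma 8 gives $\operatorname{udim}\pi^*N\le3$. ∎

## 7. Piecewise linear modules: proof of Theorem C

**Step 1: separation.** We use the classical separation argument of Kakutani and the lexicographic description of complementary convex sets.

Let $\sigma,\tau$ be nonempty convex pieces of fibres with $\pi(\sigma)\not\le\pi(\tau)$. Then $\sigma+Q_+$ is a convex upset disjoint from the convex downset $\tau-Q_+$. By Zorn's lemma, enlarge them to a maximal disjoint pair $(H,H')$ of this kind.

Suppose $z$ lies in neither set. By maximality, $\operatorname{conv}(H\cup\{z\})+Q_+$ meets $H'$. Since $H'$ is a downset, a segment from $z$ to some $x\in H$ contains a point $y'\in H'$. Similarly, a segment from $z$ to some $x'\in H'$ contains a point $y\in H$. The segments $xy\subseteq H$ and $x'y'\subseteq H'$ then meet inside the triangle $zxx'$, a contradiction. So $H'=Q\setminus H$.

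Choose a nonconstant affine function $f_0$ that is nonnegative on $H$ and nonpositive on $H'$. Repeat inside the hyperplane $f_0=0$, and continue, ending with a constant $\pm1$ once the remaining affine subspace lies in $H$ or in $H'$. Extend the resulting functions $f_0,f_1,\dots$ affinely to $Q$.

A point lies in $H$ exactly when its first nonzero value $f_j$ is positive. In particular, $H$ is piecewise linear. At any fixed point, and for all sufficiently small $\varepsilon>0$, the function $f^\varepsilon=\sum_j\varepsilon^jf_j$ is positive if the point lies in $H$ and negative otherwise.

Fix $u$ in the interior of $Q_+$. As $H$ is an upset, the linear part of $f_0$ is nonnegative on $Q_+$, hence positive on $u$. So $f^\varepsilon$ increases strictly along $u$ for small $\varepsilon$.

**Step 2: a hyperplane arrangement.** Let $H_1,\dots,H_r$ be the upsets obtained from all pairs $\sigma,\tau$, and put $\chi(x)=\{i:x\in H_i\}$. By construction, $\chi(x)\subseteq\chi(y)$ implies $\pi(x)\le\pi(y)$. So $M$ is pulled back from the poset $\chi(Q)$, ordered by inclusion.

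Choose one point in each nonempty fibre of $\chi$. Step 1 gives affine functions $g_1,\dots,g_r$, strictly increasing along $u$, whose signs at these points are nonzero and record membership in the $H_i$.

Let $Y$ be the inclusion poset of those $z\subseteq\{1,\dots,r\}$ for which the region
$$\Omega_z=\{g_i>0\text{ for }i\in z,\quad g_i<0\text{ for }i\notin z\}$$
is nonempty. Then $\chi(Q)\subseteq Y$. Applying $\operatorname{ind}_{\chi(Q)}^Y$ shows that $M$ is pulled back from $Y$.

Principal upsets of $Y$ pull back to intersections of the $H_i$, which are convex and piecewise linear. It remains to prove $\operatorname{gldim}Y\le n$. This is closely related to results of Edelman and Walker on posets of regions [EW]. We derive it from Lemma 7.

**Step 3: the global dimension.** Write $Q=W\oplus\mathbb Ru$, and call lines parallel to $u$ vertical. Each hyperplane $g_i=0$ is the graph of an affine function $w_i$ on $W$. Divide $W$ into faces according to the signs of all $w_i-w_j$. Let $K$ be the order complex of the face poset, so $\dim K\le n-1$.

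All vertical lines over a given face meet the same regions, and these regions form a chain in $Y$. Let $K_z$ be the order complex of the faces contained in the projection of $\Omega_z$. Then condition 1 of Lemma 7 holds.

Let $x\le y$. A vertical line meets some $\Omega_z$ with $x\le z\le y$ exactly when it meets the nonempty open convex set
$$\{g_i>0\text{ for }i\in x,\quad g_i<0\text{ for }i\notin y\}.$$
Let $O\subseteq W$ be the projection of this set. The projection of each $\Omega_z$ is open, so its faces form an upset of the face poset. Consequently, $K_{x,y}$ is the order complex of all faces contained in $O$.

Open stars of faces are convex. By the nerve theorem in McCord's form [Mc], this order complex is weakly homotopy equivalent to $O$. As $O$ is convex, condition 2 holds. Lemma 7 gives $\operatorname{gldim}Y\le n$. ∎

## 8. Finitely presented modules: proof of Theorem D

### The upper bound

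A finitely presented module is pulled back from a product of $n$ finite chains. The opposite of such a grid is again a grid. So it suffices to prove $\operatorname{udim}M\le n-1$ for finite-dimensional modules over a finite grid.

For a diagram $N$ on the chain $\{0,\dots,m\}$, consider the natural two-term complexes
$$\bigoplus_{j<m}k[{\uparrow}(j+1)]\otimes N(j)\to\bigoplus_jk[{\uparrow}j]\otimes N(j)\quad\text{in degrees }1,0,$$
$$\bigoplus_jk[{\downarrow}j]\otimes N(j)\to\bigoplus_{j>0}k[{\downarrow}(j-1)]\otimes N(j)\quad\text{in degrees }0,-1.$$
In both, the differential is the identity minus the structure map. Evaluating at a point shows that the only homology is $N$, in degree $0$.

Apply the second construction to $M$ in direction $2$, and the first in directions $3,\dots,n$. The total complex $G_\bullet$ lies in degrees $-1,\dots,n-2$. Its only homology is $H_0(G_\bullet)=M$.

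Each term of $G_\bullet$ is a sum of external products of interval modules in directions $2,\dots,n$ with restrictions of $M$ to lines in direction $1$. Those restrictions also decompose into interval modules. So each $G_j$ is a sum of indicator modules of order intervals $[a,b]$ of the grid.

The projective cover of such a module is $k[{\uparrow}a]$, with kernel the upset module $k[{\uparrow}a\setminus{\downarrow}b]$. Any epimorphism from a projective is a projective cover plus a projective summand mapping to zero. Hence every epimorphism from a finite-dimensional projective onto $G_j$ has a sum of upset modules as its kernel.

For $0\le j\le n-2$, choose such an epimorphism $E_j\to G_j$. It extends to a chain map to $G_\bullet$ from the contractible complex $E_j\xrightarrow{\mathrm{id}}E_j$ in degrees $j,j-1$. The sum of these chain maps is surjective in every degree, including degree $-1$, because $G_0\to G_{-1}$ is onto.

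Its kernel is a complex of sums of upset modules in degrees $-1,\dots,n-2$. By the long exact sequence, its only homology is $M$, in degree $-1$. After a shift, it is an upset resolution of length at most $n-1$.

### The lower bound

Let $P$ be the product of $n-2$ crowns and one comb, all with the same large parameter $m$, a multiple of $3$. Put
$$\mathcal M=\mathcal L^{\boxtimes(n-2)}\boxtimes\mathcal V .$$
We show that, for a suitable comb, this $(n-1)$-parameter family is pulled back from a finite subposet of $\mathbb R^n$.

Assign positions as follows.

- In a crown, put $y_j$ at $j/m$ and $x_j$ at $(j+\frac12)/m$ in $\mathbb R/\mathbb Z$. We represent these positions in $[0,1)$.
- In the comb, space the fence evenly along $[1,4]$. Attach $a_i$ below the element $y_j$ at position $i$, and give $a_i$ that same position.

Thus each $p\in P$ has a position in $T=(\mathbb R/\mathbb Z)^{n-2}\times[1,4]$.

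Give each $x_j$ height $0$, each $y_j$ height $1$, and each $a_i$ height $1-n$. Let $h(p)$ be the sum of the heights of the coordinates of $p$. This function is strictly increasing, and $|h(p)|<n$. Moreover, $h(p)<0$ exactly when the comb coordinate of $p$ is some $a_i$.

By repeatedly embedding an annulus in a rectangle, we obtain a topological embedding
$$e:T\to\Big\{x\in\mathbb R^n:\sum_i x_i=0\Big\}.$$
Fix it independently of $m$, and write $e(p)$ for the image of the position of $p$. Put
$$\eta=\max_{p<p'}\|e(p)-e(p')\|_\infty,\qquad\varphi(p)=e(p)+\eta\,h(p)\,(1,\dots,1).$$
Then $\varphi:P\to\mathbb R^n$ is injective and monotone. Also $\eta\to0$ as $m\to\infty$.

Suppose $\varphi(p)\le\varphi(p')$. The difference has nonnegative coordinates with sum $n\eta(h(p')-h(p))$. So $h(p)\le h(p')$ and $\|e(p)-e(p')\|_\infty\le2n^2\eta$. Since $T$ is compact, for large $m$ the positions of $p$ and $p'$ are then at distance less than $1/3$ in every factor. In particular, if the comb coordinate of $p'$ is $a_i$, so is that of $p$. Hence $\mathcal M(p)\subseteq\mathcal M(p')$ as submodules of $R^2$.

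For such a pair, let $\theta_i,\theta_i'\in[0,1)$ be the positions in the $i$-th crown. Let $\omega_i(p,p')$ be the integer nearest to $\theta_i-\theta_i'$. Define $\mathcal M(p)\to\mathcal M(p')$ to be the inclusion multiplied by $\prod_{i\le n-2}t_i^{\omega_i(p,p')}$.

For $\varphi(p)\le\varphi(p')\le\varphi(p'')$, the integer
$$\omega_i(p,p')+\omega_i(p',p'')-\omega_i(p,p'')$$
has absolute value less than $1$, so it is zero. We have therefore defined a family on the subposet $\varphi(P)\subset\mathbb R^n$. Its pullback to $P$ is $\mathcal M$, because on crown relations $\omega_i$ is $1$ for $x_{m-1}<y_0$ and $0$ otherwise.

By Lemma 3 and Proposition 2, reduction modulo a suitable maximal ideal gives a $\varphi(P)$-module with $\operatorname{udim}\ge n-1$. Embed $\varphi(P)$ in any polyhedral group of rank $n$ by Lemma 1, and induce. The result is finitely presented and has $\operatorname{udim}\ge n-1$. Starting from the dual module on $\varphi(P)^{\rm op}$ gives the same bound for $\operatorname{ddim}$. ∎

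Over a real polyhedral group these examples are piecewise linear, so Theorem C is optimal up to $1$.

Over $\mathbb Z^n$, we may intersect all upsets in a resolution with one principal upset containing the support of the module. Theorem D thus has the following classical form.

**Corollary 10.** *For $n\ge2$, every finitely generated $\mathbb Z^n$-graded $k[x_1,\dots,x_n]$-module has a graded resolution of length at most $n-1$ by finite direct sums of shifted monomial ideals. This bound is sharp.*
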